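\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,tikz-cd}

\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{fact}[proposition]{Fact}
\theoremstyle{definition}
\newtheorem{hypothesis}[proposition]{Hypothesis}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\Qpb}{\overline{\Q}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sX}{\mathscr{X}}
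\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\hc}[1]{\mathrm{H}^{#1}_{\mathrm{c}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Base-change families of $p$-adic $L$-functions for $\GL(2)$ over CM fields: a short unconditional construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming the non-abelian Leopoldt conjecture, Barrera Salazar and Williams showed that the $p$-adic $L$-function of a non-critical base-change form over a CM field varies analytically along curves in the Hilbert eigenvariety. We give a short proof of their theorem. It needs no conjecture, and it works over a full neighbourhood in the eigenvariety. The required class in bottom-degree overconvergent cohomology comes from the density of classical points, by Gaussian elimination in a single complex of free modules.
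\end{abstract}

{\footnotesize\tableofcontents}
\setlength{\parskip}{3pt}

\section*{Introduction}

A $p$-adic $L$-function packages the critical $L$-values of the twists of an automorphic form into one analytic object. Many of its uses in Iwasawa theory require it to move with the form in a $p$-adic family. Overconvergent cohomology gives a way to arrange this: one finds a Hecke eigenclass over the whole family, and integrates it over a suitable cycle.

Let $E$ be a CM field, whose maximal totally real subfield $E^+$ has degree $d$. Cusp forms for $\GL_2/E$ contribute to cohomology in degrees $d,\dots,2d$. The relevant cycles have dimension $d$, so the eigenclass must lie in the lowest of these degrees. Deforming a class in degree $d$ meets obstructions in degree $d+1$, and this is the main difficulty in the subject. Barrera Salazar and Williams \cite{BW21} overcame it for one-parameter base-change families by assuming the non-abelian Leopoldt conjecture, which predicts the dimension of the eigenvariety for $\GL_2/E$.

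We prove the following. Let $f^+$ be a Hilbert cusp form over $E^+$, giving a point $x$ of the Hilbert eigenvariety $\cE^+$, and let $f$ be its base-change to $E$. Write $\sX(\Gal_p)$ for the rigid space of $p$-adic characters of the Galois group $\Gal_p$ of the maximal abelian extension of $E$ unramified outside $p$.

\begin{theoremA}\label{thm:main}
Suppose that $f^+$ and $f$ are non-critical and satisfy the running assumptions of \cite{BW21}, recalled in Hypothesis \ref{hyp}. There exist an affinoid neighbourhood $\cV^+$ of $x$ in $\cE^+$ and a rigid analytic function
\[
L_p:\cV^+\times\sX(\Gal_p)\longrightarrow\C_p
\]
with the following property. For every classical point $y\in\cV^+$, the base-change $g_y$ of the corresponding Hilbert cusp form is cuspidal, and there is a $p$-adic period $c_y\neq0$ such that
\[
L_p(y,\varphi_{(p)})=c_y\cdot e_p(g_y,\varphi)\cdot\frac{\Lambda(g_y,\varphi)}{\Omega_{g_y}}
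\]
for all Hecke characters $\varphi$ of conductor dividing $p^\infty$ that are critical for $g_y$. Moreover $c_x=1$.
\end{theoremA}

The factor $e_p$ is given in \eqref{eq:factor}; see Remark \ref{rem:normalisation} for its normalisation. Restricting $L_p$ to a curve through $x$ gives the main theorem of \cite{BW21}, with neither the conjecture nor any smoothness assumption.

The idea is as follows. Near $x$, the eigenclasses we want are computed by a complex of free modules
\[
\cdots\longrightarrow B^{d-1}\longrightarrow B^d\longrightarrow B^{d+1}\longrightarrow\cdots
\]
over the \emph{Hilbert} family. By multiplicity one at $f$, we can arrange that $B^d$ has rank one. At a dense set of points, classical base-change supplies non-zero cohomology in degree $d$, and at such a point both maps adjacent to $B^d$ must vanish. They therefore vanish identically, and a basis of $B^d$ is the class we need.

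This argument occupies \S\ref{sec:class}, and it replaces \cite[\S\S II.4--II.6]{BW21}. It uses no eigenvariety over $E$, no $p$-adic functoriality theorem, no descent from top degree and no \'etaleness result. In \S\ref{sec:background} we state the background results we quote and discuss earlier work. In \S\ref{sec:families} we prove the theorem, including the construction of the evaluation maps in families and the computation of $e_p$.

\section{Background}\label{sec:background}

\subsection{Set-up}\label{sec:setup}

Fix embeddings of $\overline\Q$ into $\C$ and $\Qpb$. Let $\Sigma$ be the set of embeddings of $E$, and put $z^j=\prod_\sigma\sigma(z)^{j_\sigma}$ for $j\in\Z[\Sigma]$. Let $\fD$ be the different and $D$ the discriminant of $E$, and put $\cO_p=\cO_E\otimes\Z_p$ and $E_p=E\otimes\Q_p$. Rigid spaces are over a sufficiently large finite extension $L/\Q_p$. Points are $\Qpb$-valued, and a subscript $y$ denotes specialisation at $y$, with scalars extended to $\Qpb$.

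As in \cite{BW21}, fix an ideal $\fn^+\subset\cO_{E^+}$ that is prime to the discriminant of $E/E^+$ and divisible by every prime above $p$. Put $\fn=\fn^+\cO_E$. Let $K=K_1(\fn)\subset\GL_2(\widehat\cO_E)$ consist of the matrices with bottom row $(0,1)$ modulo $\fn$, and let\footnote{If $K$ is not neat, cohomology can be computed by taking invariants at a neat normal subgroup, since all our coefficients are $\Q$-vector spaces.}
\[
Y=\GL_2(E)\backslash\GL_2(\A_E)/KK_\infty,\qquad K_\infty=(\C^\times\mathrm{U}(2))^d.
\]
Let $\bH$ be the polynomial $L$-algebra on the usual Hecke operators $T_\fq,S_\fq$ for $\fq\nmid\fn$ and $U_\fp=[K\mat{\varpi_\fp}{0}{0}{1}K]$ for $\fp\mid p$. Here $\varpi_\fp$ is a fixed uniformiser of $E^+$ at the prime below $\fp$. The operator $U_p=[K\mat{p}{0}{0}{1}K]$ is a product of the $U_\fp$. A superscript $+$ marks the analogous objects over $E^+$.

A \emph{refined newform} will mean a normalised cuspidal eigenform, fixed by $K$, that is the new vector of its automorphic representation at each prime not dividing $p$, and whose $U_\fp$-eigenvalues $\alpha_\fp$ are non-zero. Its tame conductor is only required to divide $\fn$. Weights are pairs $(k,v)$ with $k\geq0$ and $k_\sigma+2v_\sigma=\sw$ for all $\sigma$, where the integer $\sw$ is fixed throughout. Over $E$ we use only weights inflated from $E^+$.

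If a refined newform $g^+$ over $E^+$ does not have CM by $E$, then its base-change is a refined newform $g$ over $E$ of the same weight \cite{Lan80}. The eigensystem of $g$ is that of $g^+$ composed with the homomorphism $\mathrm{bc}:\bH\to\bH^+$ given, for $\fq$ of residue degree one over $\fq^+$, by $T_\fq\mapsto T_{\fq^+}$, $S_\fq\mapsto S_{\fq^+}$, $U_\fq\mapsto U_{\fq^+}$, and for residue degree two by
\[
T_\fq\mapsto T_{\fq^+}^2-2N(\fq^+)S_{\fq^+},\qquad S_\fq\mapsto S_{\fq^+}^2,\qquad U_\fq\mapsto U_{\fq^+}^2.
\]

\subsection{Classical cohomology and $L$-values}

Let $M$ be a left $K_p$-module on which $E^\times\cap K$ acts trivially. We view cochains on $Y$ with coefficients in $M$ as cochains $\omega$ on $\GL_2(\A_E)/K_\infty$ with $\omega(\gamma\bg u)=u_p^{-1}\omega(\bg)$ for $\gamma\in\GL_2(E)$ and $u\in K$. A double coset $\bigsqcup\eta_iK$ acts by $\omega\mapsto\sum_i\eta_{i,p}\,\omega(\,\cdot\,\eta_i)$, whenever the $\eta_{i,p}$ act on $M$.

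In weight $(k,v)$, let $V$ be the space of polynomials in $(z_\sigma)_{\sigma\in\Sigma}$ of degree at most $k_\sigma$ in $z_\sigma$. It carries the right action
\begin{equation}\label{eq:action}
(P\cdot\gamma)(z)=(\det\gamma)^v(\mathsf cz+\mathsf d)^k\,P\!\left(\frac{\mathsf az+\mathsf b}{\mathsf cz+\mathsf d}\right),\qquad\gamma=\mat{\mathsf a}{\mathsf b}{\mathsf c}{\mathsf d},
\end{equation}
so its dual $V^\vee$ is a left $\GL_2(E_p)$-module. Setting $\omega^{\mathrm{cl}}(\bg)=\bg_p\,\omega(\bg)$ identifies the resulting local system with the one defined by the action of $\GL_2(E)$, which also makes sense over $\overline\Q$ and over $\C$.

\begin{fact}[Eichler--Shimura--Harder; \cite{Har87,Hid94}]\label{fact:harder}
Let $g$ be a refined newform over $E$ of weight $(k,v)$, generating $\pi$. The generalised eigenspace of $\hc{i}(Y,V^\vee)$ for the $T_\fq$- and $S_\fq$-eigenvalues of $g$ is zero if $i<d$. If $i=d$ it is isomorphic to $\pi_\fin^K$, compatibly with all double coset operators.
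\end{fact}

Dividing the class of $g$ by a period $\Omega_g\in\C^\times$ gives a non-zero class $\phi_g\in\hc{d}(Y,V^\vee)$ defined over $\overline\Q$.

A Hecke character $\varphi$ of $E$, of conductor $\fc$, is \emph{critical} in weight $(k,v)$ if $\varphi_\infty(z)=z^{j+v}$ with $0\leq j\leq k$. Its $p$-adic avatar is $\varphi_{(p)}(a)=\varphi(a_\fin)a_p^{j+v}$, which is a character of $\Gal_p$ when $\fc\mid p^\infty$. Write $\lambda_g(\fa)$ for the Hecke eigenvalues of $g$, taken to be zero for non-integral $\fa$, and put
\[
\Lambda(g,\varphi)=\Gamma_j\sum_{(\fa,\fc)=1}\frac{\lambda_g(\fa)\varphi(\fa)}{N(\fa)^s}\bigg|_{s=1},\qquad\Gamma_j=\prod_{\sigma\in\Sigma}\frac{j_\sigma!}{(-2\pi i)^{j_\sigma+1}}.
\]
Let $\psi$ be the character of $\A_E/E$ with $\psi_\infty=\exp(2\pi i\,\mathrm{Tr})$, and let $\delta_\fq$ generate $\fD$ at $\fq$. The Gauss sum is $\tau(\varphi)=\prod_\fq\tau_\fq$, where $\tau_\fq=\varphi_\fq(\delta_\fq)^{-1}$ for $\fq\nmid\fc$, and
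\[
\tau_\fq=\sum_{b\in(\cO_E/\fq^r)^\times}(\varphi_\fq\psi_\fq)\big(b\,\delta_\fq^{-1}\varpi_\fq^{-r}\big)\qquad\text{if }r=\mathrm{ord}_\fq(\fc)\geq1.
\]
Finally, with $\alpha_\fa=\prod_{\fp\mid p}\alpha_\fp^{\mathrm{ord}_\fp(\fa)}$, define
\begin{equation}\label{eq:factor}
e_p(g,\varphi)=\frac{|D|\,\tau(\varphi)}{\alpha_\fc}\prod_{\fp\mid p,\ \fp\nmid\fc}\left(1-\alpha_\fp^{-1}\varphi(\fp)^{-1}\right).
\end{equation}

\begin{remark}\label{rem:normalisation}
The factor printed in \cite[\S II.3]{BW21} is \eqref{eq:factor} multiplied by a constant, which can be absorbed into the period, and by the $p$-adic unit $\varphi_{(p)}(\varpi_\fc\prod_{\fp\mid p,\,\fp\nmid\fc}\varpi_\fp)$. This unit changes with the choice of uniformisers, on which the $p$-adic $L$-function is not meant to depend, so we regard it as a slip in normalisation. Our Gauss sum is the choice-free one of \cite{BDJ22}, and we derive \eqref{eq:factor} in Proposition \ref{prop:values}.
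\end{remark}

\begin{fact}[Rohrlich; \cite{Roh89}]\label{fact:rohrlich}
Let $\Pi$ be a unitary cuspidal automorphic representation of $\GL_2$ over a number field, and $S$ a finite set of primes. Then $L(\Pi\otimes\eta,\frac12)\neq0$ for some finite order Hecke character $\eta$ unramified at $S$.
\end{fact}

\subsection{Overconvergent cohomology}

The weight space $\cW^+$ parametrises continuous characters of $(\cO_{E^+}\otimes\Z_p)^\times$, the weight $(k,v)$ corresponding to $z\mapsto z^v$. (As $\sw$ is fixed, it is locally the same to parametrise by $k$.) Let $\Sp(R)\to\cW^+$ be a map from an affinoid. Composing with the norm gives $\nu:\cO_p^\times\to R^\times$. We put $\kappa=N_{E/\Q}^{\sw}\nu^{-2}$, and extend $\nu$ to $E_p^\times$ by $\nu(\varpi_\fp)=1$.

Let $\Delta\subset\GL_2(E_p)$ be the monoid of integral matrices with $\mathsf d\in\cO_p^\times$ and with $\mathsf c$ divisible by every $\fp\mid p$. It acts on $R$-valued locally analytic functions on $\cO_p$ by
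\[
(F|\gamma)(z)=\nu(\det\gamma)\,\kappa(\mathsf cz+\mathsf d)\,F\!\left(\frac{\mathsf az+\mathsf b}{\mathsf cz+\mathsf d}\right),
\]
and on the module $\cD_R$ of $R$-valued locally analytic distributions by $(\gamma\mu)(F)=\mu(F|\gamma)$. Such distributions can be integrated against locally analytic functions with values in any affinoid $R$-algebra. Adelic matrices act through their components at $p$.

If $y\in\Sp(R)$ has weight $(k,v)$, then restriction to polynomials induces
\[
\rho:\hc{i}(Y,\cD_y)\longrightarrow\hc{i}(Y,V^\vee).
\]
For $P\in V$ we have $P|\gamma=\epsilon(\det\gamma)\,P\cdot\gamma$, where $\epsilon(a)=\nu_y(a)a^{-v}$ is trivial on $\cO_p^\times$. We make $\rho$ equivariant by letting $U_\fp\in\bH$ act on its target as $\epsilon(\varpi_\fp)$ times the classical operator. Thus $U_p\phi_g=\epsilon(p)\alpha_p\phi_g$. This rescaling is compatible with $\mathrm{bc}$. A refined newform is \emph{non-critical} if $\rho$ is an isomorphism on its generalised $\bH$-eigenspaces in every degree.

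Slopes are always taken with respect to $U_p$. The next two statements are the basic finiteness and classicality theorems of Ash--Stevens and Urban. See \cite[\S\S4.2--4.3]{Urb11} and \cite[\S\S3.1--3.2]{Han17}, and \cite{BW21b} for a treatment with compact supports.

\begin{fact}[Finiteness]\label{fact:complex}
Let $R$ be reduced, $x\in\Sp(R)$ and $h\in\Q_{\geq0}$. After replacing $\Sp(R)$ by any sufficiently small affinoid neighbourhood of $x$, there is a bounded complex $C$ of finite free $R$-modules with
\[
\rH^i(C)=\hc{i}(Y,\cD_R)^{\leq h},\qquad\rH^i(C_y)=\hc{i}(Y,\cD_y)^{\leq h}
\]
for all $i$ and all $y\in\Sp(R)$, compatibly with specialisation. The action of any given element of $\bH$ on all these groups is induced by an endomorphism of the complex $C$.
\end{fact}

One takes for $C$ the slope $\leq h$ summand of the cochain complex of a finite triangulation of the Borel--Serre compactification, relative to its boundary.

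\begin{fact}[Control]\label{fact:control}
If $h<k_\sigma+1$ for all $\sigma$, then $\rho$ is an isomorphism on the slope $\leq h$ parts.
\end{fact}

\subsection{The Hilbert family}

The following are the assumptions of \cite[Introduction and \S II.1]{BW21}, with the conjecture omitted.

\begin{hypothesis}\label{hyp}
The form $f^+$ is a refined newform over $E^+$ without CM by $E$, whose tame conductor is exactly the prime-to-$p$ part of $\fn^+$. Its base-change $f$ generates a representation $\pi$ such that each $\alpha_\fp$ is a simple eigenvalue of $U_\fp$ on $\pi_\fp^{K_\fp}$. Both $f^+$ and $f$ are non-critical.
\end{hypothesis}

Let $\cE^+\to\cW^+$ be the eigenvariety defined by the overconvergent cohomology of $Y^+$, with its reduced structure. It carries a homomorphism $\theta^+:\bH^+\to\cO(\cE^+)$. A point $y$ is \emph{classical} if its weight and the eigensystem $\theta^+_y$ are those of a refined newform $g_y^+$. Let $x$ be the point of $f^+$, and put
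\[
\theta=\theta^+\circ\mathrm{bc}:\bH\longrightarrow\cO(\cE^+).
\]
By Hypothesis \ref{hyp} and Fact \ref{fact:harder},
\begin{equation}\label{eq:multone}
\text{the generalised $\theta_x$-eigenspace of }\hc{i}(Y,\cD_x)\text{ is }
\begin{cases}\text{zero}&\text{if }i=d-1,\\ \text{a line}&\text{if }i=d.\end{cases}
\end{equation}
We need just one property of $\cE^+$.

\begin{fact}[Density of classical points]\label{fact:density}
The point $x$ has a basis of affinoid neighbourhoods in each of which, for every $n$, the classical points with $\min_\sigma k_\sigma>n$ are Zariski-dense.
\end{fact}

See \cite[\S5.4]{Urb11}, \cite[\S2]{BDJ22} or \cite[\S6.4]{BH24}. These sources let $\sw$ vary, but the standard argument is the same when it is fixed. As $f^+$ occurs in only one degree of cohomology, every irreducible component through $x$ is locally finite and surjective over a polydisc in $\cW^+$. Weights with all $k_\sigma$ large are dense there, and the control theorem applies above them. For $d>1$ one may use only non-parallel weights, in which all cohomology is cuspidal; for $d=1$ these are Coleman's families of cusp forms.

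\subsection{Earlier work}

\begin{itemize}\setlength{\itemsep}{2pt}
\item[--] \textbf{Families over CM fields.} The case $d=1$, where the non-abelian Leopoldt conjecture is known, is treated in \cite{BW21a}. For general $d$, the proof in \cite{BW21} transfers the Hilbert family to the eigenvariety over $E$ using \cite{JN19}. It then combines the conjecture with Newton's appendix to \cite{Han17} to descend from degree $2d$ to degree $d$, and proves freeness and \'etaleness over smooth curves.

\item[--] \textbf{Structure theorems.} Following Hansen--Thorne \cite{HT17}, Barrera Salazar, Graham and Williams \cite[Thm.~A]{BGW26} use the Tor spectral sequence to prove freeness in every cuspidal degree, for general groups and with no smoothness assumption. Their theorem also assumes the conjecture.

\item[--] \textbf{Evaluation maps.} The method is due to Stevens; see \cite{PS11}. The cycles come from \cite{Dim13}, and the $p$-adic $L$-function of a single form over $E$ was constructed in \cite{BW19}. Our \S\S\ref{sec:ev}--\ref{sec:values} are a streamlined version of that construction, in the adelic style of \cite{BDJ22,BH24}, and we claim no novelty for them.

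\item[--] \textbf{Techniques.} Lemma \ref{lem:key} is a special case of the classical theory of cohomology and base change \cite[\S5]{Mum70}. Its proof uses minimal complexes, which are familiar in positive defect from \cite{CG18,KT17}. Spreading a functorial transfer from dense classical points goes back to Chenevier \cite{Che05}. The use of a non-zero $L$-value to control nearby points, in \S\ref{sec:classical}, is in the spirit of \cite{BDW26}. Our contribution is to apply Lemma \ref{lem:key} to a mapping cone over the Hilbert family.
\end{itemize}

\section{Construction of the family}\label{sec:families}

We follow the three-row scheme of \cite{BW21}. For an affinoid $\Sp(A)\subset\sX(\Gal_p)$, the evaluation maps will give a commutative diagram
\[
\begin{tikzcd}[row sep=1.8em,column sep=large]
\hc{d}(Y,\cD_R)\arrow[r]\arrow[d,"y"']&R\,\widehat\otimes_L A\arrow[d,"y"]\\
\hc{d}(Y,\cD_y)\arrow[r]\arrow[d,"\rho"']&\Qpb\otimes_LA\arrow[d,"\varphi_{(p)}"]\\
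\hc{d}(Y,V^\vee)\arrow[r]&\Qpb
\end{tikzcd}
\]
whose bottom row computes $L$-values. We then construct a class in the top row.

\subsection{Evaluation maps}\label{sec:ev}

Let $m$ be an integral finite idele divisible by $p^2$, and let $U(m)\subset\widehat\cO_E^\times$ be the group of elements congruent to $1$ modulo $m$. With $E^1_\infty$ the maximal compact subgroup of $E_\infty^\times$, put
\[
X_m=E^\times\backslash\A_E^\times/U(m)E_\infty^1,\qquad\iota(a)=\mat{a}{0}{0}{1},\qquad\xi_m=\mat{m}{1}{0}{1}\in\GL_2(\A_{E,\fin}).
\]
The space $X_m$ is a $d$-manifold, oriented by $E^\times_\infty/E^1_\infty\cong\mathbb R_{>0}^d$. No root of unity other than $1$ lies in $U(m)$, so $X_{mp}\to X_m$ is a covering with group $U(m)/U(mp)$. For $u\in U(m)$ we have
\[
\gamma_u:=\xi_m^{-1}\iota(u)\xi_m=\mat{u}{(u-1)/m}{0}{1}\in K.
\]
Hence $a\mapsto\iota(a)\xi_m$ defines a map $X_m\to Y$. It is proper, since $\iota(a)\xi_m$ tends to the cusps as $|a|\to0$ or $\infty$.

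Let $S$ be an affinoid $R$-algebra. Let $\chi:E^\times\backslash\A_E^\times\to S^\times$ be a continuous character that is trivial on the prime-to-$p$ part of $U(m)$. Define a locally analytic function $F:\cO_p\to S$ to be $\chi\nu^{-1}$ on $\cO_p^\times$ and zero elsewhere. Then
\begin{equation}\label{eq:eigen}
F|\iota(u)=\chi(u)F\qquad\text{for }u\in U(m).
\end{equation}
For $\Phi\in\hc{d}(Y,\cD_R)$ represented by $\omega$, define
\[
\Ev_m(\Phi,\chi)=\int_{a\in X_m}\chi(a)\,\big\langle\omega(\iota(a)\xi_m),\,F|\xi_m\big\rangle\ \in S.
\]
Replacing $a$ by $au$ replaces $F|\xi_m$ in the pairing by $F|\xi_m\gamma_u^{-1}=\chi(u)^{-1}F|\xi_m$. So the integrand descends to a class in $\hc{d}(X_m,S)$, and the integral is its pairing with the fundamental class. The definition is $R$-linear in $\Phi$, and commutes with change of $R$ and $S$, in particular with specialisation.

The classical counterpart, for $\phi\in\hc{d}(Y,V^\vee)$ and a critical $\varphi$ of infinity type $j+v$ and conductor dividing $m$, is the modular symbol
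\[
I_m(\phi,\varphi)=\int_{a\in X_m}\varphi(a_\fin)\,\big\langle\phi^{\mathrm{cl}}(\iota(a)\xi_m),\,z^j\big\rangle.
\]
This functional is defined over $\overline\Q$.

\begin{lemma}\label{lem:ev}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(i)] We have $\Ev_m(U_p\Phi,\chi)=\Ev_{mp}(\Phi,\chi)$.
\item[(ii)] Let $y$ have weight $(k,v)$, and let $\varphi$ be critical in this weight, with conductor dividing $m$. Then $\Ev_m(\Phi_y,\varphi_{(p)})=\epsilon(m_p)\,I_m(\rho(\Phi_y),\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $u$ runs over $U(m)/U(mp)$, the matrices
\[
\eta_u=\xi_m^{-1}\iota(u)\xi_{mp}=\mat{pu}{(u-1)/m}{0}{1}
\]
form a set of coset representatives for $U_p$. By \eqref{eq:eigen} we have $F|\xi_m\eta_u=\chi(u)F|\xi_{mp}$. The integrand for $U_p\Phi$ is therefore
\[
\sum_u\chi(au)\,\big\langle\omega(\iota(au)\xi_{mp}),\,F|\xi_{mp}\big\rangle,
\]
which is the trace along $X_{mp}\to X_m$ of the integrand defining $\Ev_{mp}(\Phi,\chi)$.

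(ii) Here $F(z)=z^j$ on $1+m_p\cO_p$. Hence $F|\xi_m=\nu_y(m_p)(1+m_pz)^j$, which is the element $\epsilon(m_p)\,z^j\cdot\xi_m$ of $V$. By \eqref{eq:action} we have $z^j\cdot\iota(a)=a_p^{j+v}z^j$. Thus
\[
\varphi_{(p)}(a)\,F|\xi_m=\epsilon(m_p)\,\varphi(a_\fin)\;z^j\cdot(\iota(a)\xi_m),
\]
and the claim follows from the definition of $\phi^{\mathrm{cl}}$.
\end{proof}

\subsection{Bottom row: critical $L$-values}\label{sec:values}

The finite Whittaker function of a refined newform $g$ sends $\mat{a}{b}{0}{1}$ to $\psi(b)|a|\lambda_g(a\fD)$. Inserting the Fourier expansion of $g$ into $I_m$ and unfolding gives Hecke's integral formula
\begin{equation}\label{eq:hecke}
I_m(\phi_g,\varphi)=\frac{\Gamma_j}{\Omega_g}\sum_{a\in\A_{E,\fin}^\times/U(m)}\varphi(a)\,\psi(a)\,|ma|\,\lambda_g(ma\fD).
\end{equation}
The sum is defined by replacing $\varphi$ with $\varphi|\cdot|^s$ and continuing analytically to $s=0$. The factor $\Gamma_j$ is the archimedean integral, for which we refer to \cite{Hid94} and \cite[\S\S4--5]{BW19}. We normalise the Eichler--Shimura map so that no further constant appears.

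\begin{proposition}\label{prop:values}
Let $\varphi$ be critical for $g$, with conductor $\fc$ dividing $m$, and suppose that $m\fc^{-1}$ is supported above $p$. Then
\[
I_m(\phi_g,\varphi)=\alpha_m\,e_p(g,\varphi)\,\Lambda(g,\varphi)/\Omega_g.
\]
\end{proposition}

\begin{proof}
In its range of convergence, the sum in \eqref{eq:hecke} is a product of local sums. Fix a prime $\fq$ of norm $q$, put $n=\mathrm{ord}_\fq(m)$ and $r=\mathrm{ord}_\fq(\fc)$, and group the local terms according to $i=\mathrm{ord}_\fq(a\delta_\fq)\geq-n$. The local sum is $|\delta_\fq|^{-1}\tau_\fq$ times the following quantity.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[--] If $n=0$, then $\psi_\fq(a)=1$ throughout, and we get the Euler factor $\sum_{i\geq0}\lambda_g(\fq^i)\varphi(\fq)^iq^{-i}$.
\item[--] If $r\geq1$, then only $i=-r$ contributes. Each term of $\tau_\fq$ occurs $q^{n-r}$ times, and $|ma|_\fq=|\delta_\fq|^{-1}q^{r-n}$. We get $\lambda_g(\fq^{n-r})$, which is $\alpha_\fq^{n-r}$ if $\fq\mid p$ and $1$ otherwise.
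\item[--] If $r=0<n$, then $\fq\mid p$. The sum of $\psi_\fq(a)$ over the $i$th group is $q^n-q^{n-1}$ for $i\geq0$, is $-q^{n-1}$ for $i=-1$, and vanishes otherwise. With $\beta=\alpha_\fq\varphi(\fq)/q$, we get
\[
\alpha_\fq^n\left(\frac{1-q^{-1}}{1-\beta}-\frac1{q\beta}\right)=\alpha_\fq^n\left(1-\alpha_\fq^{-1}\varphi(\fq)^{-1}\right)\frac1{1-\beta},
\]
and $(1-\beta)^{-1}$ is the Euler factor at $\fq$.
\end{itemize}
Now multiply over all $\fq$, using $\prod_\fq|\delta_\fq|^{-1}=|D|$.
\end{proof}

\subsection{Top row I: an eigenclass in bottom degree}\label{sec:class}

\begin{lemma}\label{lem:key}
Let $R$ be a reduced affinoid algebra and $B$ a complex of finite free $R$-modules. Suppose that $\dim\rH^d(B_x)=1$ at some point $x$, and that $\rH^d(B_y)\neq0$ for all $y$ in a Zariski-dense set $Z$. Then there is $b\in R$ with $b(x)\neq0$ such that $\rH^d(B[1/b])$ is free of rank one over $R[1/b]$, and a generator specialises to a basis of $\rH^d(B_y)$ whenever $b(y)\neq0$.
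\end{lemma}

\begin{proof}
Consider the matrices of the two differentials $B^{d-1}\to B^d\to B^{d+1}$. If some entry is non-zero at $x$, invert it. Row and column operations put that matrix in the block form $\mat{1}{0}{0}{*}$. Since consecutive differentials compose to zero, the first block is a contractible direct summand of the complex. Removing it lowers the rank of $B^d$ and changes no cohomology, before or after specialisation.

After finitely many steps we reach a complex over some $R[1/b]$, with $b(x)\neq0$, in which both matrices vanish at $x$. Then $B^d_x=\rH^d(B_x)$, so $B^d$ has rank one. If $y\in Z$ and $b(y)\neq0$, then $\rH^d(B_y)$ is a non-zero subquotient of the line $B_y^d$, so both matrices vanish at $y$. These points are dense in the spectrum of the reduced ring $R[1/b]$. Hence both matrices are zero, and the cohomology in degree $d$ is $B^d$ itself, over $R[1/b]$ and in every fibre.
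\end{proof}

We now choose $\cV^+=\Sp(R)$. Let $h$ be the valuation of $\theta_x(U_p)$. As $f^+$ does not have CM by $E$, there is an inert prime $\fq^+\nmid\fn^+$ with $\theta^+_x(T_{\fq^+})\neq0$. Take $\cV^+$ as in Fact \ref{fact:density}, so small that $\theta^+(T_{\fq^+})$ is a unit, that $\theta(U_p)$ has valuation $h$ everywhere, and that Fact \ref{fact:complex} applies. Then no classical point $y\in\cV^+$ has CM by $E$. So $g_y^+$ has a cuspidal base-change $g_y$, and $\bH$ acts on $\phi_{g_y}$ through $\theta_y$.

\begin{proposition}\label{prop:class}
After shrinking $\cV^+$, there are $\Phi\in\hc{d}(Y,\cD_R)$ and $t\in\bH\otimes_LR$ such that:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(i)] for every $y\in\cV^+$, the kernel of $t_y$ on $\hc{d}(Y,\cD_y)^{\leq h}$ is spanned by $\Phi_y$;
\item[(ii)] $\bH$ acts on $\Phi$ through $\theta$;
\item[(iii)] $\rho(\Phi_x)=\phi_f$.
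\end{enumerate}
\end{proposition}

\begin{proof}
Let $C$ be the complex of Fact \ref{fact:complex}. Only finitely many eigensystems occur in $\rH^\bullet(C_x)$. Since $L$ is infinite, we can choose $T\in\bH$ on which none of them other than $\theta_x$ takes the value $\theta_x(T)$. Put $t=T-\theta(T)$, lift it to an endomorphism of $C$, and form the shifted mapping cone
\[
B^i=C^i\oplus C^{i-1},\qquad\partial(c,c')=(\partial c,\ tc-\partial c').
\]
Its long exact sequence gives
\begin{equation}\label{eq:cone}
0\longrightarrow\operatorname{coker}\big(t\mid\rH^{d-1}(C)\big)\longrightarrow\rH^d(B)\longrightarrow\ker\big(t\mid\rH^d(C)\big)\longrightarrow0,
\end{equation}
and likewise for every localisation or specialisation of $C$.

At $x$, the left-hand term is zero and the right-hand term is a line, by \eqref{eq:multone} and the choice of $T$. Let $Z$ be the set of classical points with $h<k_\sigma+1$ for all $\sigma$, which is dense by Fact \ref{fact:density}. For $y\in Z$, Fact \ref{fact:control} lifts $\phi_{g_y}$ to a non-zero $\theta_y$-eigenvector in $\rH^d(C_y)$. This vector is killed by $t_y$, so $\rH^d(B_y)\neq0$.

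Lemma \ref{lem:key} therefore applies. Let $\Phi$ be the image in $\rH^d(C[1/b])$ of a generator of $\rH^d(B[1/b])$. By the surjectivity in \eqref{eq:cone}, the class $\Phi$ generates the kernel of $t$, and (i) holds wherever $b(y)\neq0$.

Any $T'\in\bH$ preserves this kernel, so $T'\Phi=a\Phi$ for some $a\in R[1/b]$. If $y\in Z$ and $b(y)\neq0$, then by (i) the class $\Phi_y$ is a non-zero multiple of the lift of $\phi_{g_y}$, so $a(y)=\theta_y(T')$. By density $a=\theta(T')$, which is (ii).

Finally, $\rho(\Phi_x)$ is a non-zero multiple of $\phi_f$ because $f$ is non-critical. Rescale $\Phi$ to obtain (iii), and pass to an affinoid neighbourhood of $x$ on which $b$ is a unit.
\end{proof}

\subsection{Top row II: classical specialisations}\label{sec:classical}

\begin{proposition}\label{prop:classical}
After shrinking $\cV^+$, for every classical $y\in\cV^+$ we have $\rho(\Phi_y)=c_y\phi_{g_y}$ with $c_y\neq0$.
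\end{proposition}

We have just seen this for $y=x$ and for all $y\in Z$. However, every neighbourhood of $x$ may contain classical points at which some $k_\sigma$ is too small for the control theorem. In \cite[\S II.7]{BW21} it is asserted without proof that all nearby classical points are non-critical and have multiplicity one. The following argument avoids that assertion, and it is our only use of Fact \ref{fact:rohrlich}.

\begin{proof}
We first show that $\rho(\Phi_y)\neq0$. Let $(k,v)$ be the weight of $f$, and define $j$ by $j_\sigma=0$ and $j_{\bar\sigma}=k_\sigma$ for $\sigma$ in a CM type. Since $(j+v)_\sigma+(j+v)_{\bar\sigma}=\sw$ for all $\sigma$, there are Hecke characters $\varphi$ of infinity type $j+v$, and for these $\Lambda(f,\varphi)$ is a central value. Choose one so ramified at the primes dividing $\fn$ that $p^2$ divides its conductor and $\pi\otimes\varphi$ has trivial Euler factors at those primes. By Fact \ref{fact:rohrlich}, a further finite order twist unramified at $\fn$ gives a character $\varphi_0$ with $\Lambda(f,\varphi_0)\neq0$.

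Let $m$ generate the conductor of $\varphi_0$. We may assume that $L$ contains the values of $\varphi_{0,(p)}$, so that
\[
G=\Ev_m(\Phi,\varphi_{0,(p)})\in R.
\]
By Lemma \ref{lem:ev}(ii) and Proposition \ref{prop:values}, we have $G(x)\neq0$. Shrink $\cV^+$ so that $G$ is a unit, and so that for each $\sigma$ the analytic function $y\mapsto k_\sigma(y)$, given by the derivative of $\kappa_y$, avoids the values $0,\dots,k_\sigma-1$. A classical $y$ then has $k(y)\geq k$. As $\sw$ is fixed, this gives $v(y)\leq j+v\leq k(y)+v(y)$, so $\varphi_0$ is still critical at $y$. By Lemma \ref{lem:ev}(ii), the non-zero number $G(y)$ is the value of a linear form at $\rho(\Phi_y)$. Hence $\rho(\Phi_y)\neq0$.

It remains to identify this class. Let $\pi_y$ be generated by $g_y$. By Fact \ref{fact:harder}, both $\rho(\Phi_y)$ and $\phi_{g_y}$ are $\theta_y$-eigenvectors in $\pi_{y,\fin}^K=\bigotimes_\fq\pi_{y,\fq}^{K_\fq}$, so it suffices to show that this eigenspace is a line.

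Suppose that $\fq\mid\fn$ and $\fq\nmid p$. The double coset operators at $\fq$ commute with $\bH$. By Proposition \ref{prop:class}(i) they preserve the line through $\Phi_y$, and hence the line through $\rho(\Phi_y)$. But as a module for these operators, $\pi_{y,\fin}^K$ is a sum of copies of the simple module $\pi_{y,\fq}^{K_\fq}$. That module is therefore one-dimensional.

Suppose that $\fp\mid p$. In the Kirillov model, a $K_\fp$-fixed vector $W$ with $U_\fp$-eigenvalue $\alpha_\fp$ is invariant under units, is supported on $\fD_\fp^{-1}$, and satisfies $W(\varpi_\fp a)=\alpha_\fp N(\fp)^{-1}W(a)$ there. So $W$ is unique up to a scalar, and the proof is complete.
\end{proof}

\subsection{The $p$-adic $L$-function}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\cV^+=\Sp(R)$ and $\Phi$ as in Propositions \ref{prop:class} and \ref{prop:classical}. For each affinoid open $\Sp(A)\subset\sX(\Gal_p)$, with universal character $\chi_A$, put
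\[
L_p=\theta(U_p)^{-n}\,\Ev_{p^n}(\Phi,\chi_A)\ \in R\,\widehat\otimes_LA,\qquad n\geq2.
\]
This is independent of $n$ by Lemma \ref{lem:ev}(i) and Proposition \ref{prop:class}(ii). It is compatible with change of $A$, so it defines a rigid analytic function on $\cV^+\times\sX(\Gal_p)$.

Let $y$ be classical, let $\varphi$ be critical for $g_y$, and choose $n\geq2$ so that the conductor of $\varphi$ divides $p^n$. We have $\theta_y(U_p)=\epsilon(p)\alpha_p$, where $\alpha_p$ is the eigenvalue of $g_y$. Lemma \ref{lem:ev}(ii) and Propositions \ref{prop:classical} and \ref{prop:values} now give
\[
L_p(y,\varphi_{(p)})=\alpha_p^{-n}I_{p^n}(\rho(\Phi_y),\varphi)=c_y\,\alpha_p^{-n}I_{p^n}(\phi_{g_y},\varphi)=c_y\,e_p(g_y,\varphi)\frac{\Lambda(g_y,\varphi)}{\Omega_{g_y}}.
\]
Finally, $c_x=1$ by Proposition \ref{prop:class}(iii).
\end{proof}

\begin{remark}
The non-abelian Leopoldt conjecture would imply that the base-change family is a whole irreducible component of the eigenvariety over $E$. We do not prove this: Lemma \ref{lem:key} is unaffected if the family lies in a larger one. On the other hand, the density of classical points is essential to our argument, which does not apply to the non-classical families discussed in \cite[\S II.8]{BW21}.
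\end{remark}

\footnotesize
\renewcommand{\refname}{\normalsize References}
\end{document}
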